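# Sharp multivariate transfer theorems: beyond polynomial growth, power laws and Δ-analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Chen's multivariate version of the Flajolet–Odlyzko transfer theorem. In the diagonal regime we remove every growth hypothesis, allow logarithmic and regularly varying terms, and allow additional singularities along a hypersurface. In every other stretched diagonal regime we find the exact growth threshold for transfer. We also treat indices that grow at unrelated rates.

## 1. Known results and what is new

Products, quotients and exponentials of vectors are taken coordinatewise. We write $|\cdot|$ for the maximum norm, $\mathbb R_+=(0,\infty)$, $t^\theta=(t^{\theta_1},\dots,t^{\theta_d})$ and $\|F\|_K=\sup_K|F|$. Throughout, $A(z)=\sum_{n\in\mathbb N^d}a_nz^n$ converges near $0$.

For small $\delta>0$ let
$$\Delta=\{z\in\mathbb C:\ |z|<1+\delta,\ z\ne1,\ |\arg(1-z)|<\pi/2+\delta\}.$$
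The function $A$ is *Δ-analytic* if it extends holomorphically to $\Delta^d$. A function of $z$ has *polynomial type* if it is $O(\sum_j|1-z_j|^{-M})$ for some $M$.

Let $\theta\in\mathbb R_+^d$, normalised by $\min\theta_j=1$. A function $H$ on $\{|\arg u_j|<\pi/2+\delta\ \forall j\}$ is *θ-homogeneous of degree $\alpha$* if $H(t^\theta u)=t^\alpha H(u)$ for $t>0$.

The strongest transfer theorem for multivariate Δ-analytic functions known to me is the following extension of [FO].

**Chen's theorem [C].** Let $A$ be Δ-analytic, and suppose that as $z\to\mathbf 1$ in $\Delta^d$,
$$A(z)=\sum_{j=1}^dA_j(z)+\sum_iH^{(i)}(\mathbf 1-z)+O\big(W(\mathbf 1-z)\big).\tag{1}$$
Here $A_j$ is holomorphic near $\mathbf 1$ in $\Delta^{j-1}\times\mathbb C\times\Delta^{d-j}$. The finitely many $H^{(i)}$ are holomorphic and θ-homogeneous of degrees $\alpha_i$, and $W$ is θ-homogeneous of degree $\beta$. Assume that $A$ has polynomial type on $\Delta^d$, and that every function on the right has polynomial type near $\mathbf 1$. Then, for $n=\lambda t^\theta$ with $\lambda$ in a compact subset of $\mathbb R_+^d$,
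$$t^{\theta_1+\dots+\theta_d}\,a_n=\sum_{\alpha_i+k\cdot\theta\le\beta}t^{-\alpha_i-k\cdot\theta}D_k\mathcal BH^{(i)}(\lambda)+O(t^{-\beta}).\tag{2}$$
The same holds with $o$ in both (1) and (2).

Here $\mathcal B$ is the inverse Laplace transform. For $k\in\mathbb N^d$, $D_k$ is an explicit product of one-variable differential operators with polynomial coefficients, and $D_0=1$. The bound on the individual $A_j$ is used in the proof in [C] but is not stated there. Section 7.3 shows that some such bound is needed.

Chen also shows that a rational function with a pole at $\mathbf 1$ is never Δ-analytic, unless some $1-z_j$ divides its denominator. Such functions belong to a separate theory, which covers multiple points [PW], products of powers of polynomials at cone points [BP], and algebraic or logarithmic singularities along smooth varieties [G, GL, BJP]. That theory assumes a specific algebraic form for the singularity.

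**The new results.**

1. For $\theta=\mathbf 1$, no growth hypothesis is needed on $A$, on the $A_j$, or on the singular terms. The expansion need only hold on compact sets of the scaling variable, and it may contain logarithms and slowly varying factors (Theorem 1).
2. For $\theta=\mathbf 1$, Δ-analyticity can be relaxed. In almost every direction, $A$ may have arbitrary further singularities on a hypersurface touching the closed unit polydisc only at $\mathbf 1$ (Theorem 2).
3. For $\theta\ne\mathbf 1$, polynomial growth can be replaced by growth $\exp o(|1-z_j|^{-1/(\theta_j-1)})$. The $o$ cannot be replaced by $O$ (Corollary 4(a), Theorem 5).
4. The indices need not be polynomially related (Theorem 3, Corollary 4(b)).

The main tool is an inequality, Proposition 7, obtained from a non-product contour adapted to $n$. The idea of deforming along a homogeneous vector field chosen in hyperbolicity cones is due to Atiyah, Bott and Gårding [ABG]. Baryshnikov and Pemantle [BP] applied it to coefficient asymptotics.

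## 2. Statements

Represent $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ by $[-\pi,\pi]^d$. A **shape** consists of:

- an open convex cone $\mathcal C\subset\mathbb R_+^d$ containing $\mathbf 1$;
- a Lipschitz map $v:\mathbb T^d\to\mathbb R^d$ with $|v(y)|\le|y|/(4d)$, which agrees for $|y|\le r$ with a map $v_0:\mathbb R^d\to\mathbb R^d$ that is positively homogeneous of degree one.

The number $r\in(0,1]$ may be decreased freely. Put
$$U=\{x+iy:x\in v(y)+\mathcal C\},\quad \Omega=\{x+iy:x\in v_0(y)+\mathcal C\},\quad \Omega_j=\Omega+\mathbb Re_j .$$
These sets are open and connected, and their fibres over each $y$ are convex. A vector $\lambda\in\mathbb R_+^d$ is **admissible** if $1/\lambda\in\mathcal C$ and $\lambda\cdot v(y)<0$ for all $y\in\mathbb T^d\setminus\{0\}$.

We say that $A$ **lives on the shape** if $A(e^{-u})$, defined when all $\operatorname{Re}u_j$ are large, continues to a holomorphic function $f$ on $U$. In that case choose any functions $g_j$ holomorphic on $\Omega_j\cap\{|u|<r\}$, possibly zero, and set
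$$h=f-g_1-\dots-g_d\qquad\text{on }\Omega\cap\{|u|<r\}.$$

The **standard shape** has $\mathcal C=\mathbb R_+^d$ and $v(y)=-\kappa(|y_1|,\dots,|y_d|)$. Its cone $\Omega$ is a product of sectors, and every $\lambda\in\mathbb R_+^d$ is admissible. For small $\kappa$ we have $e^{-U}\subset\Delta^d$: near $u=0$ this follows from $\arg(1-e^{-u})=\arg u+O(|u|)$, and elsewhere from compactness. So every Δ-analytic function lives on a standard shape, and in (1) we may take $g_j(u)=A_j(e^{-u})$.

A function $H$ on $\Omega$ is **infra-exponential** if $\sup_{s\ge1}e^{-\varepsilon s}\|H\|_{sK}<\infty$ for every compact $K\subset\Omega$ and every $\varepsilon>0$. Let $\mathcal E$ be the space of holomorphic infra-exponential functions. Section 3 defines $\mathcal BH(\lambda)$ for $H\in\mathcal E$ and admissible $\lambda$.

**Theorem 1 (diagonal transfer without growth hypotheses).** Let $A$ live on a shape. Let $V$ be a finite-dimensional space of holomorphic functions on $\Omega$, invariant under the dilations $u\mapsto su$, $s>0$. Let $\phi>0$ satisfy $\phi(t')/\phi(t)\le C\max(t/t',t'/t)^M$ for $t,t'\ge1$. Suppose that, with $F_t\in V$,
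$$h(u/t)=F_t(u)+O(\phi(t))\qquad(t\to\infty)$$
locally uniformly on $\Omega$. Then $V\subset\mathcal E$ and
$$t^da_n=\mathcal BF_t(n/t)+O(\phi(t)),$$
uniformly for $n/t$ in compact sets of admissible vectors. If the first error is also $o(\phi(t))$ at each point of a nonempty open subset of $\mathcal C$, then the second is $o(\phi(t))$.

If $A$ is algebraic, no expansion need be assumed. There are integers $q\ge1$ and $k_0$, and functions $H_k\in\mathcal E$ homogeneous of degree $k/q$, such that $a_n\sim\sum_{k\ge k_0}t^{-d-k/q}\mathcal BH_k(n/t)$ to all orders.

For example, $V$ may be spanned by finitely many homogeneous functions multiplied by all polynomials of bounded degree in $\log u_1,\dots,\log u_d$.

**Theorem 2 (extra singularities).** Let $Q$ be holomorphic near the closed unit polydisc and zero-free in the open polydisc. There is an open cone $\Lambda_Q\subset\mathbb R_+^d$, defined explicitly in Section 6, with the following properties.

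(a) Suppose $A$ continues analytically along every path from $0$ in $\Delta^d\setminus Q^{-1}(0)$. Then for each $\lambda\in\Lambda_Q$, the function $A$ lives on a shape for which $\lambda$ is admissible.

(b) If $Q$ has no zero on the unit torus other than $\mathbf 1$, then $\mathbb R_+^d\setminus\Lambda_Q$ has measure zero.

We do not treat directions outside $\Lambda_Q$, which include the critical direction at a smooth point.

**Theorem 3 (arbitrary scales).** Let $A$ live on a shape, and let $N\in\mathbb R_+^d$ vary so that $m=\min N_j\to\infty$. Assume that the shape is standard or that $N_1=\dots=N_d$. Write
$$h(u/N)=\sum_k\phi_k(N)H_k(u)+\phi(N)R_N(u),$$
with finitely many fixed $H_k\in\mathcal E$, where $\phi>0$ and $|\phi_k|,\,1/\phi\le e^{o(m)}$. Assume:

**(L)** For each compact $K\subset\Omega$ there is $\rho>0$ such that, for each $\varepsilon>0$,
$$\sup_{1\le s\le\rho m}e^{-\varepsilon s}\|R_N\|_{sK}=O(1).$$

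**(G)** For each $j$ and all compact sets $B\subset\mathcal C$ and $K\subset\Omega_j\cap\{|u|<r\}$,
$$\sup_{y\in\mathbb T^d,\ b\in B}|f(iy+v(y)+mb/N)|\le e^{o(m)},\qquad\|g_j\|_{mK/N}\le e^{o(m)}.$$

Then, uniformly for $n/N$ in compact sets of admissible vectors,
$$N_1\cdots N_d\,a_n=\sum_k\phi_k(N)\,\mathcal BH_k(n/N)+O(\phi(N)).$$
If $R_N\to0$ pointwise on a nonempty open subset of $\mathcal C$, the error is $o(\phi(N))$.

**Corollary 4.** Let $A$ be Δ-analytic. Use a standard shape and $g_j(u)=A_j(e^{-u})$, with $A_j$ holomorphic as in (1).

(a) Chen's theorem remains true when its polynomial type hypotheses are replaced by the following weaker ones. The $H^{(i)}$ and $W$ are infra-exponential. For every $\varepsilon>0$, each $F\in\{A,A_1,\dots,A_d\}$ satisfies
$$\log|F(z)|\le C_\varepsilon+\varepsilon\sum_{j:\,\theta_j>1}|1-z_j|^{-1/(\theta_j-1)}\tag{3}$$
at those points of its domain where $|1-z_j|\ge\varepsilon$ for all $j$ with $\theta_j=1$.

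(b) Put $\langle u\rangle=\max(|u|,|1/u|)$. Let $A$ and the $A_j$ have polynomial type, and let $H=O(\langle u\rangle^M)$ be holomorphic on $\Omega$. Suppose $|h-H|\le\psi(|u_1|,\dots,|u_d|)$ near $0$, where $\psi>0$ and $\psi(ab)\le C\langle a\rangle^M\psi(b)$ on $\mathbb R_+^d$. Then there is $C_0$ such that
$$a_n=\mathcal BH(n)+O\!\left(\frac{\psi(1/n)}{n_1\cdots n_d}\right)$$
uniformly over all $n\ne0$ with $\min n_j\ge C_0\log(1+|n|)$.

The logarithmic range in (b) is optimal up to the constant. Indeed, $A=(2-z_1)^{-1}(1-z_2)^{-2}$ allows $h=0$, but $a_n=2^{-n_1-1}(n_2+1)$.

**Theorem 5 (sharpness).** Let $\theta=(1,1+p)$ with $p>0$. Call a sequence of indices *θ-diagonal* if $n=\lambda t^\theta$ with $t\to\infty$ and $\lambda$ in a compact subset of $\mathbb R_+^2$.

(a) There is a Δ-analytic $A$ with $\log|A|\le C|1-z_2|^{-1/p}$ which is bounded and holomorphic near $\mathbf 1$ in $\mathbb C\times\Delta$, so that one may take $h=0$. Nevertheless $|a_n|\ge3^{n_1}$ along a θ-diagonal sequence.

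(b) There is a Δ-analytic $A$ of polynomial type for which $R_t(u)=f(t^{-\theta}u)$ tends to $0$ locally uniformly, and $\|R_t\|_{sK}\le e^{C_Ks}$ for $1\le s\le\rho_Kt$ and every compact $K\subset\Omega$. Nevertheless $a_n$ is unbounded along a θ-diagonal sequence.

Thus $o(m)$ cannot be replaced by $O(m)$ in (G), and the small factor $\varepsilon$ cannot be replaced by a constant in (3) or in (L). Multiplying by $(1-z_l)^{-1}$ in each further variable gives examples for every $d\ge2$ and every $\theta\ne\mathbf 1$. So the diagonal is the only stretched diagonal regime in which growth hypotheses can be dropped.

## 3. The inverse Laplace transform

We integrate over Lipschitz graphs $u=x(y)+iy$, oriented by $y$. If $F$ is holomorphic along the straight-line homotopy between two such graphs, Stokes' theorem shows that the integrals of $F\,du$ agree in each of these cases:

- $y$ ranges over $\mathbb T^d$;
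- $y$ ranges over a box, and the graphs agree on its boundary;
- $y$ ranges over $\mathbb R^d$, and $F$ decays exponentially, uniformly along the homotopy.

Let $\lambda$ be admissible. The vectors $v(y)/|y|$, $y\neq0$, form a compact set. Hence admissibility is an open condition, and there is $L\ge1$ such that on $[-\pi,\pi]^d$
$$|\lambda(v(y)-v(y'))|\le L|\lambda(y-y')|,\qquad\lambda\cdot v(y)\le-|\lambda y|/L.\tag{4}$$
By homogeneity, $v_0$ satisfies (4) on $\mathbb R^d$. The constant $L$ can be chosen locally uniformly in $\lambda$, and it also serves for positive multiples of $\lambda$. For the standard shape, $L=1/\kappa$ serves for all $\lambda\in\mathbb R_+^d$.

A *λ-cycle* is a graph $\gamma$ given by $u=iy+v_0(y)+b(y)$, $y\in\mathbb R^d$, where $b$ is Lipschitz, $b(y)/(1+|y|)$ stays in a compact subset of $\mathcal C$, and $\operatorname{Re}\lambda\cdot u\le C-c|y|$ for some $c>0$. One example is $b(y)=b_0(1+|y|)\mathbf 1$ with $b_0>0$ small. For $H\in\mathcal E$ define
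$$\mathcal BH(\lambda)=(2\pi i)^{-d}\int_\gamma e^{\lambda\cdot u}H(u)\,du.$$

**Lemma 6.**

(a) $\mathcal BH$ is independent of $\gamma$ and real-analytic in $\lambda$. Moreover $\mathcal B(u_jH)=\partial_j\mathcal BH$ and $\mathcal B(\partial_jH)=-\lambda_j\mathcal BH$.

(b) For $N$ as in Theorem 3, $\mathcal B[H(N\,\cdot)](n)=\mathcal BH(n/N)/(N_1\cdots N_d)$.

(c) For the standard shape and $H=O(\langle u\rangle^M)$, one may replace $\gamma$ by a product of Hankel contours, which is the definition in [C].

(d) Suppose $\int_{\mathbb R_+^d}e^{-\mu\cdot u}I(\mu)\,d\mu$ converges absolutely for $\operatorname{Re}u\in\mathbb R_+^d$ and equals $H(u)$ at such points of $\Omega$. If $I$ is continuous at $\lambda$, then $\mathcal BH(\lambda)=I(\lambda)$.

*Proof.* (a) On $\gamma$, the point $u/(1+|y|)$ stays in a compact subset of $\Omega$. So the integrand decays exponentially, uniformly for complex parameters near $\lambda$. This gives convergence and analyticity, and permits differentiation under the integral. Convex combinations of λ-cycles are λ-cycles, which gives independence of $\gamma$. Finally, $\partial_jH\in\mathcal E$ by Cauchy's estimates, and the form $\partial_j(e^{\lambda\cdot u}H)\,du$ is exact.

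(b) Multiplication by $N$ preserves $\mathcal C$ and commutes with $v_0$. It therefore maps $n$-cycles to $(n/N)$-cycles.

(c) Deform $b(y)$ linearly to $\mathbf 1$. Each $|u_j|$ stays bounded below, so the exponential decay persists.

(d) Take $b=b_0(1+|y|)\mathbf 1$ with $b_0\le1/(2d)$ small, and insert the factor $e^{\varepsilon\sum u_j^2}$. For all $b_0\le1/(2d)$ we have $\operatorname{Re}\sum u_j^2\le\frac9{16}(1+|y|)^2-|y|^2$. Hence the modified integral tends to $\mathcal BH(\lambda)$ as $\varepsilon\downarrow0$.

For fixed $\varepsilon$, the same bound lets us increase $b_0$ to $1/(2d)$. The graph then lies in $\{\operatorname{Re}u_j\ge1/(2d)\ \forall j\}$, where the Laplace integral is bounded. Deform it to the plane $\operatorname{Re}u=\mathbf 1/(2d)$. By Fubini's theorem the integral equals
$$(4\pi\varepsilon)^{-d/2}\int I(\mu)\,e^{-\sum_j(\lambda_j-\mu_j)^2/4\varepsilon}\,d\mu,$$
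which tends to $I(\lambda)$. ∎

## 4. The transfer inequality

For an admissible vector $n$ satisfying (4), put $c=1/(4L)$, $\eta=1/(2dL)$ and
$$K_n=\{iy+v_0(y)+\eta/n:\ |ny|\le1\},\qquad K_{n,j}=K_n-[0,4c/n_j]\,e_j,$$
$$T_{n,S}=\{iy+v(y)+\eta S/n:\ y\in[-\pi,\pi]^d\}.$$
These are compact subsets of $\Omega$, $\Omega_j$ and $U$ respectively.

**Proposition 7.** Let $A$ live on a shape and let $H\in\mathcal E$. Let $n\in\mathbb N^d$ be admissible and satisfy (4), and let $1\le S\le r\min_j n_j/(4L)$. Then, with $C$ depending only on $d$ and $L$,
$$\begin{aligned}n_1\cdots n_d\,|a_n-\mathcal BH(n)|\le C\Big[&\sup_{1\le s\le S}e^{-cs}\|h-H\|_{sK_n}+\sup_{s\ge S}e^{-cs}\|H\|_{sK_n}\\&+e^{-cS}\Big(\|f\|_{T_{n,S}}+\sum_j\|g_j\|_{SK_{n,j}}\Big)\Big].\end{aligned}$$

*Proof.* On $sK_{n,j}$ we have $|nu|\le s(1+L+\eta+4c)<4Ls$. So these sets lie in $\{|u|<r\}$ for $s\le S$, and the right side is defined.

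Put $\xi=ny$ and $\sigma=\max(1,|\xi|)$. Consider the graphs
$$\gamma:\ u=iy+v_0(y)+\eta\sigma/n\qquad(y\in\mathbb R^d),$$
$$\gamma':\ u=iy+v(y)+\eta\min(\sigma,S)/n\qquad(y\in\mathbb T^d).$$
By (4), on both graphs
$$\operatorname{Re}n\cdot u\le-4c|\xi|+2c\sigma\le4c-2c\sigma.\tag{5}$$
In particular $\gamma$ is an $n$-cycle. The fibres of $U$ are convex, so $\gamma'$ is homotopic in $U$ to a torus $\operatorname{Re}u=T\mathbf 1$ with $T$ large. Cauchy's formula gives
$$a_n=(2\pi i)^{-d}\int_{\gamma'}e^{n\cdot u}f(u)\,du.$$

The two graphs share the part $\gamma_0$ lying over the box $|\xi|\le S$. Omitting the factor $e^{n\cdot u}du$, we obtain
$$(2\pi i)^d(a_n-\mathcal BH(n))=\int_{\gamma_0}(h-H)-\int_{\gamma\setminus\gamma_0}H+\int_{\gamma'\setminus\gamma_0}f+\sum_j\int_{\gamma_0}g_j.$$

On every graph in this proof, $n\operatorname{Re}u$ is a $3L$-Lipschitz function of $\xi$. Hence $|du|\le C\,d\xi/(n_1\cdots n_d)$. Each point of $\gamma$ lies in $\sigma K_n$, and $\gamma'\setminus\gamma_0\subset T_{n,S}$. Since $\int e^{-c\sigma}d\xi<\infty$, inequality (5) bounds the first three integrals as claimed.

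In the integral of $g_j$, replace $\gamma_0$ by the graph
$$u=iy+v_0(y)+\eta S/n-4c\,(S-|\xi|)\,e_j/n_j,\qquad|\xi|\le S.$$
It has the same boundary as $\gamma_0$ and lies in $SK_{n,j}$. The replacement is allowed because $\Omega_j\cap\{|u|<r\}$ has convex fibres. On the new graph,
$$\operatorname{Re}n\cdot u\le-4c|\xi|+2cS-4c(S-|\xi|)=-2cS.$$
The box has $\xi$-volume $(2S)^d\le Ce^{cS}$, which gives the last term. ∎

For the standard shape, every point of $sK_n$ has $|u_j|\asymp s/n_j$ for all $j$ simultaneously. A product contour also contains points with $|u_1|\asymp1/n_1$ and $|u_2|\asymp1$. Our contour avoids these points when the indices are comparable, which is why it needs no growth hypothesis in that case.

## 5. Proofs of the transfer theorems

### Proof of Theorem 3

Let $\lambda=n/N$ range over a compact set $\Lambda$ of admissible vectors. One constant $L$ serves for all these $\lambda$ and $n$, and $NK_n=K_\lambda$, $NK_{n,j}=K_{\lambda,j}$. The sets $K=\bigcup_{\lambda\in\Lambda}K_\lambda\subset\Omega$ and $\bigcup_{\lambda\in\Lambda}K_{\lambda,j}\subset\Omega_j$ are compact.

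Apply Proposition 7 with $H(u)=\sum\phi_k(N)H_k(Nu)$ and $S=\rho m$, where $\rho>0$ is small and fixed. The second supremum is at most $e^{-c\rho m/2+o(m)}$, because $H_k\in\mathcal E$. By (G), the last term is at most $e^{-c\rho m+o(m)}$. Both are $o(\phi)$. With Lemma 6(b), this gives
$$\Big|N_1\cdots N_d\,a_n-\sum_k\phi_k\mathcal BH_k(\lambda)\Big|\le C\phi\sup_{1\le s\le\rho m}e^{-cs}\|R_N\|_{sK}+o(\phi).$$
Condition (L) now gives the $O$-estimate.

For the $o$-estimate, note that (L) makes the $R_N$ locally bounded. A nonempty real open set is a set of uniqueness for holomorphic functions on $\Omega$. By Montel's theorem, $R_N\to0$ locally uniformly on $\Omega$. So the supremum over $s\le s_1$ tends to $0$ for each fixed $s_1$. By (L) with $\varepsilon=c/2$, the supremum over $s\ge s_1$ is $O(e^{-cs_1/2})$. Let $s_1\to\infty$. ∎

### Proof of Theorem 1

Take $N=t\mathbf 1$. Condition (G) then concerns fixed compact sets, so it holds automatically. We verify (L). Constants and exponents may change from line to line.

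Fix a compact $K\subset\Omega$, which we may assume has interior. Then $\|\cdot\|=\|\cdot\|_K$ is a norm on $V$. The operators $E_sF(u)=F(su)$ are uniformly bounded on $V$ for $1/2\le s\le2$. The group law gives $\|E_s\|\le C\max(s,1/s)^M$ for all $s>0$. In particular $V\subset\mathcal E$.

Apply the hypothesis on the compact set $\bigcup_{1\le b\le2}bK$. Both $F_t(bu)$ and $F_{t/b}(u)$ approximate $h(bu/t)$. So, for some $t_0$,
$$\|E_bF_t-F_{t/b}\|\le C\phi(t)\qquad(1\le b\le2,\ t/b\ge t_0).$$
For $1<s\le t/t_0$, write $s=b^l$ with $l=\lceil\log_2s\rceil$. The telescoping identity
$$E_sF_t-F_{t/s}=\sum_{i=0}^{l-1}E_{b^{l-1-i}}\big(E_bF_{t/b^i}-F_{t/b^{i+1}}\big)$$
gives $\|E_sF_t-F_{t/s}\|\le Cs^M\phi(t)$. Combining this with the hypothesis at $t/s$, we get
$$|h(su/t)-F_t(su)|\le Cs^M\phi(t)\qquad(u\in K,\ 1\le s\le t/t_0).$$
This implies (L). Taking $s=t/t_0$ and applying $E_{1/s}$ shows that $\|F_t\|\le Ct^M$. Also $1/\phi(t)\le Ct^M$. So Theorem 3 applies, with $(H_k)$ a basis of $V$.

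Now let $A$ be algebraic of degree $D$, and put $q=D!$. Let $Y(u)$ be the product of the leading coefficient and the discriminant of its minimal polynomial, evaluated at $z=e^{-u}$. Let $Y_0$ be the lowest homogeneous Taylor term of $Y$ at $0$.

Take a ball $O$ with closure in $\Omega\setminus\{Y_0=0\}$. For $u\in O$ and small complex $\sigma\ne0$ we have $|Y(\sigma u)|\ge c|\sigma|^{\deg Y_0}$. So the roots of the minimal polynomial form an unramified $D$-sheeted covering of the product of a punctured disc with $O$, and they are $O(|\sigma|^{-\deg Y_0})$. Hence $f(\tau^qu)$ extends from $\tau>0$ to a holomorphic function of $(\tau,u)$ for small $\tau\neq0$, with a pole of order at most $q\deg Y_0$ at $\tau=0$. Its Laurent series gives
$$f(u/t)\sim\sum_{k\ge k_0}t^{-k/q}H_k(u)$$
locally uniformly on $\Omega\setminus\{Y_0=0\}$.

In suitable linear coordinates, every point of $\Omega$ is the centre of a small polydisc whose distinguished boundary avoids $\{Y_0=0\}$. Cauchy's formula therefore extends the $H_k$ and the expansion to all of $\Omega$. Uniqueness of asymptotic expansions shows that $H_k$ is homogeneous of degree $k/q$. Apply the first part to each truncation. ∎

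### Proof of Corollary 4

(a) We first check that the hypotheses are weaker than Chen's. Polynomial type implies (3). If $W$ is θ-homogeneous and $W(\mathbf 1-z)$ has polynomial type near $\mathbf 1$, write $W(su)=\sigma^\beta W(\sigma^{-\theta}su)$ with $\sigma$ a large multiple of $s$. This shows that $\|W\|_{sK}$ grows at most polynomially. The same applies to each $H^{(i)}$.

We apply Theorem 3 with $N=t^\theta$, $m=t$ and $\phi=t^{-\beta}$. At the points where (G) evaluates $f$, we have $|1-z_l|\ge ct^{1-\theta_l}$ for every $l$. So (3) gives $\log|f|\le C_\varepsilon+C\varepsilon t$ for all small $\varepsilon$. For $g_j$, first use the maximum principle to move $u_j$ to a fixed circle about $0$, and then argue in the same way. Thus (G) holds.

Fix a compact $K\subset\Omega$ and a compact neighbourhood $K'\subset\Omega$ of it. For small $\rho>0$,
$$(\mathbf 1-e^{-\zeta u})/\zeta\in sK'\qquad(s\ge1,\ u\in sK,\ \zeta\in\mathbb C^d,\ |\zeta|\le2\rho/s),$$
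where the singularities at $\zeta_j=0$ are removable. For $H=H^{(i)}$, expand
$$H\big((\mathbf 1-e^{-\zeta u})/\zeta\big)=\sum_{k\in\mathbb N^d}\zeta^kH_k(u).$$
By Cauchy's estimates, $H_k\in\mathcal E$. Moreover, for $|\zeta|\le\rho/s$, the terms of total degree at least $l$ sum to $O((s|\zeta|)^l\|H\|_{sK'})$ on $sK$.

Set $\zeta=1/N$, so that $|\zeta|=1/t$, and take $l>\beta-\alpha_i$. By homogeneity,
$$H(\mathbf 1-e^{-u/N})=\sum_{\alpha_i+k\cdot\theta\le\beta}t^{-\alpha_i-k\cdot\theta}H_k(u)+t^{-\beta}R(u),$$
where $R$ satisfies (L) and tends to $0$ pointwise. Similarly, for $u\in sK$ and $s\le\rho t$, the error term in (1) at $z=e^{-u/N}$ is $O(t^{-\beta}\|W\|_{sK'})$. In the little-$o$ case it is also $o(t^{-\beta})$ pointwise. Theorem 3 now gives (2), with $\mathcal BH_k$ in place of $D_k\mathcal BH$.

Finally, $H_k$ is obtained from $H$ by applying, in each variable $u_j$, a differential operator with polynomial coefficients that depends only on $k_j$. By Lemma 6(a), $\mathcal BH_k=D_k'\mathcal BH$ for a product $D'_k$ of the same kind. For $d=1$ and $H=u^\alpha$, both $D_k$ and $D'_k$ produce the classical expansion of $[z^n](1-z)^\alpha$. So they agree on $\lambda^{-\alpha-1}$ for all non-integer $\alpha$, and hence are equal.

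(b) Apply Proposition 7 with $L=1/\kappa$ and $S=r\min n_j/(8L)$. On $sK_n$ we have $|u_j|\asymp s/n_j$, so the first supremum is $O(\psi(1/n))$. The other terms are $O(e^{-cS/2}|n|^{M'})$ for some $M'$, using the maximum principle for $g_j$ as above. Since $\psi(1/n)\ge c'|n|^{-M}$, these terms are $O(\psi(1/n))$ when $C_0$ is large. ∎

## 6. Proof of Theorem 2

We use the following standard result on local hyperbolicity [H, §8.7].

**Fact.** Let $F$ be holomorphic near $x_0\in\mathbb R^k$, and let $e\in\mathbb R^k$. Suppose $F(x+ise)\ne0$ for all real $(x,s)$ near $(x_0,0)$ with $s>0$. Let $F_0$ be the lowest homogeneous Taylor term of $F$ at $x_0$. Then:

- $F_0(e)\neq0$;
- the component $\Gamma$ of $e$ in $\{w\in\mathbb R^k:F_0(w)\ne0\}$ is a convex cone;
- for each compact $K\subset\Gamma$ there is $s_0>0$ such that $F(x+isw)\ne0$ for real $|x-x_0|<s_0$, $0<s<s_0$ and $w\in K$.

**The cones.** Put $P(u)=Q(e^{-u})\prod_j(1-e^{-u_j})$. Let $P_0$, of degree $\nu$, be its lowest Taylor term at $0$. Neither $P$ nor $P_0$ vanishes when $\operatorname{Re}u\in\mathbb R_+^d$; for $P_0$ this follows from Hurwitz's theorem.

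Compactify $\mathbb T^d\setminus\{0\}$ to a space $X$ by adding the sphere $\{|\omega|=1\}$ of directions at $0$, with coordinates $(|y|,y/|y|)$ near this sphere. For $\zeta\in X$, take the lowest Taylor term of $P$ at $iy$ if $\zeta=y$, and of $P_0$ at $i\omega$ if $\zeta=\omega$. Let $\Gamma_\zeta$ be the component of $\mathbf 1$ in the set of real vectors where this term is nonzero. By the Fact, applied in the variable $iu$, $\Gamma_\zeta$ is an open convex cone containing $\mathbb R_+^d$. Define
$$\Lambda_Q=\{\lambda\in\mathbb R_+^d:\ \text{every }\Gamma_\zeta\text{ contains some }w\text{ with }\lambda\cdot w<0\}.$$

**Claim.** Let $\zeta\in X$ and let $K\subset\Gamma_\zeta$ be compact. There are a neighbourhood $O$ of $\zeta$ in $X$ and $s_0>0$ such that
$$P(iy+s|y|w)\ne0\qquad(y\in O\cap(\mathbb T^d\setminus\{0\}),\ w\in K,\ 0<s<s_0),\tag{6}$$
and such that $K\subset\Gamma_{\zeta'}$ for all $\zeta'\in O$.

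*Proof.* Enlarge $K$ so that it is convex and contains $\mathbf 1$. If $\zeta=y$, then (6) follows directly from the Fact.

If $\zeta=\omega$, consider $F(\tau,u)=\tau^{-2\nu}P(\tau^2u)$. This function is holomorphic near $(0,i\omega)$, equals $P_0$ at $\tau=0$, and is nonzero for real $\tau$ and $\operatorname{Re}u\in\mathbb R_+^d$. Apply the Fact in the variables $(\tau,iu)$ with $e=(0,\mathbf 1)$. The lowest term of $F$ is nonzero at $e$, so its restriction to $\tau=0$ is the lowest term of $P_0$ at $i\omega$. Its cone therefore contains $\{0\}\times\Gamma_\omega$. Hence $F(\tau,i\omega'+sw)\ne0$ for real $(\tau,\omega')$ near $(0,\omega)$, $w\in K$ and small $s>0$. Taking $\tau^2=|y|$ gives (6). Taking $\tau=0$ gives the analogous statement for $P_0$.

The first assertion of the Fact now applies at each nearby $\zeta'$, with $e$ any element of $K$. So the lowest term at $\zeta'$ has no zero on the connected set $K\ni\mathbf 1$. Thus $K\subset\Gamma_{\zeta'}$. ∎

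**Proof of (a).** Let $\lambda\in\Lambda_Q$. By the Claim, near each point of $X$ there is a constant vector $w$ with $\lambda\cdot w<0$ that lies in all nearby cones. Glue these vectors with a Lipschitz partition of unity that is independent of $|y|$ near the sphere. By convexity we obtain a field with $w(\zeta)\in\Gamma_\zeta$ and $\lambda\cdot w(\zeta)<0$ on $X$. Since $X$ is compact, this also shows that $\Lambda_Q$ is open.

Choose an open convex cone $\mathcal C$ containing $\mathbf 1$ and $1/\lambda$, with $\overline{\mathcal C}\setminus\{0\}\subset\mathbb R_+^d$. Put $v(y)=\varepsilon|y|w(y)$ and $v(0)=0$. For small $\varepsilon$ this is a shape, and $\lambda$ is admissible. We show that $e^{-U}\subset\Delta^d\setminus Q^{-1}(0)$ when $\varepsilon$ is small enough.

Let $u=x+iy$ with $x=v(y)+b$ and $b\in\mathcal C$. If all $x_j>0$, then $e^{-u}$ is in the open polydisc and there is nothing to prove. Otherwise $\min b_j\le\varepsilon|y|\sup|w|$. Hence $y\ne0$ and $|b|\le M\varepsilon|y|$, with $M$ independent of $\varepsilon$. Thus
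$$x\in\varepsilon|y|\,(w(y)+B),\qquad B=\{b'\in\overline{\mathcal C}:|b'|\le M\}.$$

For each $\zeta$, the set $w(\zeta)+B$ is compact in $\Gamma_\zeta$. Choose a compact neighbourhood $K_\zeta\subset\Gamma_\zeta$ of it. Cover $X$ by finitely many neighbourhoods $O_\zeta$ on which:

- $w(y)+B\subset K_\zeta$;
- (6) holds for $K_\zeta$;
- $|y_j|\ge c_\zeta|y|$ for each $j$ with $\zeta_j\ne0$, where $c_\zeta>0$.

Let $y\in O_\zeta$ and let $\varepsilon$ be small. Then $P(u)\ne0$ by (6). Let $\kappa$ define a standard shape that maps into $\Delta^d$. If $\zeta_j\ne0$, then $x_j\ge-C\varepsilon|y|>-\kappa|y_j|$. If $\zeta_j=0$, the $j$-th coordinate divides the lowest term at $\zeta$. That coordinate is therefore positive on $\Gamma_\zeta$, so $x_j>0$. Hence $u$ lies in the standard domain, and $e^{-u}\in\Delta^d\setminus Q^{-1}(0)$.

The set $U\subset\mathbb C^d$ is homeomorphic to $\mathcal C\times\mathbb R^d$, so it is simply connected. The monodromy theorem gives $f$ on $U$, and $f$ is periodic in $y$ by the identity theorem. This proves (a). Note also that $\Omega$ lies in the standard cone, and that $P_0\ne0$ on $\Omega$ by Hurwitz's theorem.

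**Proof of (b).** For $y\ne0$ we now have $\Gamma_y=\{w:w_j>0\text{ whenever }y_j=0\}$. This cone imposes no condition on $\lambda$.

By semialgebraic stratification, $\mathbb R^d\setminus\{0\}$ is a finite union of smooth conic manifolds $Z$, on each of which $P_0$ vanishes to a constant order $\mu$. If $\mu=0$, then $\Gamma_\omega=\mathbb R^d$ for $\omega\in Z$. Otherwise, all derivatives of $P_0$ of order $\mu-1$ vanish on $Z$. Differentiating them along $Z$ shows that the lowest term of $P_0$ at $\omega$ is invariant under translation by $T_\omega Z$. By homogeneity, the lowest term at $i\omega$ is a constant multiple of this one. So $\Gamma_\omega+T_\omega Z=\Gamma_\omega$.

Consequently, if $\lambda\in\mathbb R_+^d\setminus\Lambda_Q$, then $\lambda\perp T_\omega Z$ for some $Z$ and some $\omega\in Z$. Since $\omega\in T_\omega Z$, zero is a critical value of $\omega\mapsto\lambda\cdot\omega$ on $Z$. But $(\lambda,\omega)\mapsto\lambda\cdot\omega$ is a submersion on $\mathbb R^d\times Z$. By the parametric form of Sard's theorem, such $\lambda$ form a null set. ∎

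## 7. Sharpness

We use two elementary facts. First,
$$|1+w|\ge\cos\delta\cdot\max(1,|w|)\qquad\text{for }|\arg w|<\pi/2+\delta.\tag{7}$$
Second, for $\mu\ge1$, the function $(1+\mu(1-z))^{-k}$ generates a probability law with mean $k\mu$ and variance at most $2k\mu^2$. By Chebyshev's inequality, there is an integer $l$ with
$$|l-k\mu|\le2\mu\sqrt k,\qquad[z^l](1+\mu(1-z))^{-k}\ge\frac1{10\mu\sqrt k}.\tag{8}$$

### 7.1 Proof of Theorem 5(a)

Let
$$A(z)=\sum_{k\ge1}\left(\frac{1-z_1}{1+k^p(1-z_2)}\right)^k.$$
By (7), on $\Delta^2$ the $k$-th term is at most $C^k$ in modulus. It is at most $2^{-k}$ once $k\ge C|1-z_2|^{-1/p}$. This gives Δ-analyticity and the growth bound. For $|1-z_1|<\frac12\cos\delta$ and $z_2\in\Delta$, the $k$-th term is always at most $2^{-k}$. So $A$ is holomorphic and bounded there.

All terms contribute to $a_n$ with the same sign $(-1)^{n_1}$. Keep only $k=2n_1$, and choose $n_2$ by (8) with $\mu=k^p$. Then $n_2\sim(2n_1)^{1+p}$, and for large $n_1$,
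$$|a_n|\ge\binom{2n_1}{n_1}\frac1{10(2n_1)^{p+1/2}}\ge3^{n_1}.\qquad∎$$

### 7.2 Proof of Theorem 5(b)

For $k\ge1$ put $T=e^k$, $w_1=T(1-z_1)$, $w_2=T^{1+p}(1-z_2)$ and
$$b_k(z)=\left(\frac{24e^{2+p}\,w_1}{(1+w_1)^2(1+k^pw_2)}\right)^k.$$
Let $A=\sum_k\epsilon_kb_k$, with signs $\epsilon_k=\pm1$ to be chosen.

*Upper bounds.* By (7), on $\Delta^2$,
$$|b_k|^{1/k}\le C\,\frac{\min(|w_1|,1/|w_1|)}{\max(1,k^p|w_2|)}.$$
So $|b_k|\le C^k$ always, and $|b_k|\le2^{-k}$ once $e^k|1-z_1|\ge2C$. Hence $A$ is Δ-analytic and has polynomial type.

Let $z=\exp(-st^{-\theta}u)$ with $u\in K$ and $1\le s\le\rho_Kt$, where $\rho_K$ is small. With $\tau=sT/t$ we have $|w_1|\asymp\tau$ and $|w_2|\asymp s^{-p}\tau^{1+p}$. Therefore
$$|b_k|^{1/k}\le C\min\big(\tau,(s/(k\tau))^p\big)\le C(s/k)^{p/(1+p)}.$$
Since $(x/k)^k\le e^x$ for $x\ge0$, this gives $|b_k|\le2^{-k}e^{C_Ks}$. Hence $\|R_t\|_{sK}\le e^{C_Ks}$. For $s=1$, each $b_k$ tends to $0$ uniformly on $K$ as $t\to\infty$. By dominated convergence, so does $R_t$.

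*Large coefficients.* Let $k$ be large, and write $(w_1/(1+w_1)^2)^k=\sum_lc_lz_1^l$. Evaluating at $z_1=1-1/T$ gives $\sum|c_l|\ge4^{-k}$.

- On $|z_1|=1-100/T$ we have $\operatorname{Re}w_1\ge100$. Hence $|c_l|\le100^{-k}e^{200l/T}$, and the indices $l\le kT/200$ contribute $O(k(e^2/100)^k)=o(4^{-k})$.
- On $|z_1|=1+1/(2T)$ we have $\operatorname{Re}w_1\ge-1/2$, so $|w_1/(1+w_1)^2|\le2$. Hence $|c_l|\le2^ke^{-l/(4T)}$, and the indices $l\ge16kT$ contribute $O((2e^{-3})^k)=o(4^{-k})$.

So some $n_1\in[kT/200,16kT]$ has $|c_{n_1}|\ge(4e)^{-k}/(32k)\ge12^{-k}$. By (8) with $\mu=k^pT^{1+p}$, the factor $(1+k^pw_2)^{-k}$ has a coefficient of size at least $e^{-(2+p)k}$ at some $n_2\sim(kT)^{1+p}$. The resulting indices $n^{(k)}$ are θ-diagonal with $t=kT$, and $|[z^{n^{(k)}}]b_k|\ge2^k$.

Choose the signs independently and uniformly. Given the other signs, at least one value of $\epsilon_k$ makes $|a_{n^{(k)}}|\ge2^k$. So this event has probability at least $1/2$. By Fatou's lemma, with probability at least $1/2$ it occurs for infinitely many $k$. ∎

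### 7.3 The terms $A_j$ need a growth hypothesis

The entire function $G(w)=\int_0^\infty e^{-sw-s^2}ds$ is bounded on $|\arg w|\le7\pi/10$, as one sees by rotating the ray of integration through $\pm\pi/5$. Put $H(u)=u_2^{-1/4}G(u_1u_2^{-1/4})$. For $\delta=1/10$, the function $A(z)=H(\mathbf 1-z)$ has polynomial type on $\Delta^2$ and is entire in $z_1$. So (1) holds with $A_1=A$ and no other terms.

On the other hand, $H$ is $(1,4)$-homogeneous of degree $-1$. For $\operatorname{Re}u\in\mathbb R_+^2$ it equals $\int_0^\infty e^{-su_1-s^2\sqrt{u_2}}ds$, which is the Laplace transform of
$$I(\lambda)=\frac{\lambda_1^2}{2\sqrt\pi\,\lambda_2^{3/2}}\,e^{-\lambda_1^4/(4\lambda_2)}>0.$$
Corollary 4(a) with all $A_j=0$, together with Lemma 6(d), gives $a_n\sim t^{-4}I(\lambda)$ for $n=(\lambda_1t,\lambda_2t^4)$.

Thus the assertion in [C] that sums $\sum A_j$ (called demi-analytic there) have exponentially small coefficients requires a bound on each $A_j$ on its own domain.

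## 8. Two examples

**An essential singularity.** The function $A=\exp\big((1-z_1)^{1/2}(1-z_2)^{-1/2}\big)$ does not have polynomial type. With $H=\exp(u_1^{1/2}u_2^{-1/2})$ we have $f(u/t)=H(u)+O(1/t)$ locally uniformly. The exponential series converges uniformly on a λ-cycle, so Lemma 6(c) gives
$$\mathcal BH(\lambda)=\sum_{k\ge1}\frac{\lambda_1^{-k/2-1}\lambda_2^{k/2-1}}{k!\,\Gamma(-k/2)\Gamma(k/2)}.$$
By the reflection formula and Theorem 1, for $n_1\asymp n_2$,
$$a_n=-\frac{x\cos x}{2\pi n_1n_2}+O(|n|^{-3}),\qquad x=\sqrt{n_2/n_1}.$$

**A pole through a branch point.** The function
$$A=\frac1{(2-z_1-z_2)\,(\sqrt{1-z_1}+\sqrt{1-z_2})}$$
is not Δ-analytic. Theorem 2 applies with $Q=2-z_1-z_2$, for which $P_0=u_1u_2(u_1+u_2)$ and $\Lambda_Q=\{\lambda_1\ne\lambda_2\}$. We have $f(u/t)=t^{3/2}H(u)+O(t^{1/2})$ with $H=(u_1+u_2)^{-1}(\sqrt{u_1}+\sqrt{u_2})^{-1}$.

The second factor of $H$ is the Laplace transform of $(\lambda_1+\lambda_2)^{-3/2}/(2\sqrt\pi)$. Multiplying by the first factor corresponds to integrating in the direction $(1,1)$. Lemma 6(d) and Theorem 1 give
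$$a_n=\frac1{2\sqrt\pi}\left(|n_1-n_2|^{-1/2}-(n_1+n_2)^{-1/2}\right)+O(|n|^{-3/2}),$$
uniformly for $n_1/n_2$ in compact subsets of $\mathbb R_+\setminus\{1\}$. The main term blows up on the excluded ray, so the exceptional set in Theorem 2 cannot be removed in general.
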